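\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\srev}{\textnormal{\textsc{SRev}}}
\newcommand{\vcg}{\textnormal{\textsc{VCG}}}
\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\comp}{\textnormal{\textsc{Comp}}}
\newcommand{\sscomp}{\textnormal{\textsc{SSComp}}}
\newcommand{\ERT}{\mathcal{ER}_{\leq T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Competition Complexity of Additive Buyers via an Entry Fee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
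Competition complexity counts the extra bidders that a seller must recruit before separate
second-price auctions earn as much as the optimal Bayesian-truthful auction earns from the
original bidders. For $n$ additive bidders and $m$ independent regular items, $n \geq m \geq 2$,
Derakhshan, Ryu, Weinberg, and Xue~\cite{DRWX24} proved that this number is $\Omega(\sqrt{nm})$,
matching the upper bound of~\cite{BW19}. We give a short, self-contained proof of their theorem,
on the same instance and with an explicit constant.

The original proof passes through two untruthful auctions and reaches a third, whose parameters
are defined by a fixed-point system. Ours analyzes one explicit auction, which sells the items
separately and charges an entry fee. A bidder's best response in this auction does not depend on
her probabilities of winning, so no fixed point arises.
\end{abstract}

\section{Introduction}

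Revenue-optimal auctions for a single item are well understood~\cite{Mye81}. With several items
they can be randomized, sensitive to the prior, and hard to compute. One response, going back to
Bulow and Klemperer~\cite{BK96}, is to keep the auction simple and enlarge the market. For one
item and i.i.d.\ regular bidders, they show that one extra bidder lets the second-price auction
match the optimum. Eden et al.~\cite{EFF17} name the required number of extra bidders the
\emph{competition complexity}, and study it for the class $\mathcal{A}_m^R$ of additive
valuations over $m$ independent regular items.

For $n \leq m$ bidders, the answer is $\Theta(n\ln(2+m/n))$~\cite{FFR18,BW19}. For $n \geq m$,
Beyhaghi and Weinberg~\cite{BW19} show that $9\sqrt{nm}$ extra bidders suffice, and Derakhshan,
Ryu, Weinberg, and Xue~\cite{DRWX24} show that $\Omega(\sqrt{nm})$ are necessary. This paper
gives a simpler proof of the last result.

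\medskip
\noindent\textbf{Main Result:} For all $n \geq m \geq 2$,
$\comp_{\mathcal{A}_m^R}(n) \geq \sqrt{nm}/66$. More precisely, for every $\lambda \geq 1$, at
least $\sqrt{nm}/(66\lambda)$ extra bidders are needed when all values are drawn i.i.d.\ from the
Equal Revenue curve truncated at $T = \lambda\sqrt{nm}$. This holds even if each item is sold by
Myerson's optimal auction.

\subsection{Main Result: Technical Highlights}\label{sec:highlights}

We keep the instance and the plan of~\cite{DRWX24}. On their instance, an optimal way to sell
separately is to price every item at the top value $T$. An item then goes unsold with probability
$(1-1/T)^n$, and each extra bidder adds at most $(1-1/T)^n$ to its expected revenue. So it is
enough to net $\Omega(T)$ per unsold item. Their auction does so with two tiers of service. A
bidder picks a set $H$ of items to win with a high probability $a$, and a disjoint set $L$ of
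items to win, at a discount, with a low probability $b$. The low tier is served from the items
that nobody requests in the high tier. With $r = nm/T$, her price is
\begin{equation}\label{eq:their-price}
aT|H| + br|L| - b(T-r)(|H|-1).
\end{equation}
Three points explain where our proof departs from theirs.

\begin{itemize}
\item Their menu requires $H \neq \varnothing$. Some bidders with no value equal to $T$ therefore
join the high tier just to qualify for the discounts. Which bidders do so depends on $b/a$, while
$a$ and $b$ depend on which bidders do so. Most of the work in~\cite{DRWX24} goes into this loop.
They define $(a,b)$ implicitly, bound $b/a$, bound the mass of these bidders for each size of
$L$, and compare revenues through an intermediate untruthful auction.

\item We allow $H = \varnothing$. The price~\eqref{eq:their-price} is then a sum of per-item
prices plus an \emph{entry fee} of $b(T-r)$, and a bidder who enters decides on each item
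separately. She uses the high tier only at value $T$. Her surplus from the items and the fee are
both proportional to $b$, so her decision to enter does not involve $a$ or $b$ either. This
removes the loop, along with all the estimates that controlled it.

\item We take $r = T/2$. The extra payment on a low-tier item then equals the rebate on a
high-tier item, and a value is equally likely to lie in either tier. The revenue calculation
becomes a cancellation. Entrants with $H = \varnothing$ only add revenue, so we never need to
compute their mass.
\end{itemize}

\subsection{Related Work}

The closest work is~\cite{DRWX24}, which contains the only previous proof of the main result
that we know of. The hard instance, the benchmark in Lemma~\ref{lem:srev}, the two-tier
allocation, the form of the prices, and the goal of showing $b = \Omega((1-1/T)^n)$ are all
theirs. Singling out a bidder's first item of value $T$, as we do in Lemma~\ref{lem:revenue},
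also echoes their way of assigning subsidies. Our contribution is the change to the menu
described above and the short analysis it permits. We use none of their lemmas without proof.

Selling separately with an entry fee is a standard route to constant-factor revenue
approximations~\cite{Yao15,CDW16,CM16}. A known complication is that bidders who stay out change
the competition faced by those who enter. This has been handled with simulated ``ghost'' bidders
or with randomized fees~\cite{DFL20,CCW23}. We need neither device, because our entry rule is
unaffected by the amount of competition.

For finitely supported values, Yao~\cite{Yao17} (two items, two values) and Mikami~\cite{Mik26}
determine when selling separately is exactly optimal. Mikami also uses the fact behind our high
tier: extra allocation sold at the top value tempts no bidder to misreport. Other recent work on
competition complexity considers stronger regularity assumptions and auctions for the grand
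bundle~\cite{BCF25,Hua26}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ bidders and $m$ items. Each bidder independently draws a type
$v = (v_1,\dots,v_m)$ from a distribution $D$, and values a set $S$ of items at
$\sum_{j\in S} v_j$. Her utility is her value minus her payment. Given an auction and a bidder,
let $\pi_j(w)$ be her probability of winning item $j$, and $p(w)$ her expected payment, when she
reports $w$ and her rivals report truthfully.

\begin{definition}
An auction is \emph{Bayesian Incentive Compatible} (BIC) if, for every bidder and type $v$, the
utility $\sum_j v_j \pi_j(w) - p(w)$ is maximized at $w = v$. It is \emph{Individually Rational}
(IR) if the utility at $w=v$ is always non-negative.
\end{definition}

We write $x^+ := \max\{x,0\}$, and otherwise follow the notation of~\cite{DRWX24}:
\begin{itemize}
\item $\rev_n(D)$: the supremum of the expected revenues of BIC and IR auctions with $n$ bidders.
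\item $\srev_n(D)$: the expected revenue from running an optimal single-item auction on each item.
\item $\vcg_n(D)$: the expected revenue of the VCG auction, which here runs a second-price
auction on each item. In particular, $\vcg_n(D) \leq \srev_n(D)$.
\item $\ERT$: the distribution on $[1,T]$ with $\PP[x \geq t] = 1/t$ for $t \in [1,T]$. It has
density $1/t^2$ on $[1,T)$ and an atom of mass $1/T$ at $T$. Its virtual value is $0$ below $T$
and $T$ at $T$, so it is regular, and its $m$-fold product $\ERT^m$ belongs to $\mathcal{A}_m^R$.
\end{itemize}

\begin{definition}[Competition Complexity]
For a class $\mathcal{C}$ of type distributions, $\comp_{\mathcal{C}}(n)$ is the least integer
$c \geq 0$ such that $\vcg_{n+c}(D) \geq \rev_n(D)$ for all $D \in \mathcal{C}$. Replacing $\vcg$
by $\srev$ defines $\sscomp_{\mathcal{C}}(n)$, which is at most $\comp_{\mathcal{C}}(n)$.
\end{definition}

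The one fact we take from auction theory is Myerson's payment identity~\cite{Mye81}. In a BIC
single-item auction with independent values in $[1,T]$, a truthful bidder with value $x$ has
utility $u(x) = u(1) + \int_1^x \pi(t)\,dt$. The identity follows from the incentive constraints
alone, so atoms do not affect it.

\section{Main Result: $\comp_{\mathcal{A}_m^R}(n) = \Omega(\sqrt{nm})$}\label{sec:main}

Fix $n \geq m \geq 2$ and $T \geq \sqrt{nm}$, so that $T \geq m \geq 2$. Let $D := \ERT^m$ and
$q := 1 - 1/T$. A single value $x \sim \ERT$ satisfies
\begin{equation}\label{eq:tiers}
\PP[x = T] = \PP[T/2 \leq x < T] = 1/T.
\end{equation}

\subsection{Step One: The Value of Extra Bidders}

We begin with the revenue that our auction has to beat.

\begin{lemma}\label{lem:srev}
$\srev_N(D) = mT(1-q^N)$ for all $N \geq 1$. Hence $\srev_{n+c}(D) \leq \srev_n(D) + c\,mq^n$ for
all integers $c \geq 0$.
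\end{lemma}

\begin{proof}
Take any BIC and IR auction for one item, and a bidder with value $x \sim \ERT$. By the payment
identity, her expected payment is
\[
\EE[x\pi(x)] - \EE[u(x)]
= \left(\pi(T) + \int_1^T \frac{\pi(t)}{t}\,dt\right)
- \left(u(1) + \int_1^T \frac{\pi(t)}{t}\,dt\right)
\leq \pi(T).
\]
Now $\pi(T) = T\cdot\PP[x = T \text{ and she wins}]$. Summing over bidders, the revenue is at
most $T\cdot\PP[\text{some value equals } T] = T(1-q^N)$, and posting the price $T$ attains this.
The second claim holds because $mT(q^n - q^{n+c}) = mTq^n(1-q^c)$ and $1 - q^c \leq c/T$.
\end{proof}

\subsection{Step Two: A BIC Auction with an Entry Fee}

For a type $v$, define its \emph{high} items, its \emph{low} items, and its \emph{surplus} by
\[
H(v) := \{j : v_j = T\}, \qquad
L(v) := \{j : T/2 \leq v_j < T\}, \qquad
s(v) := \sum_{j} (v_j - T/2)^+.
\]
Call $v$ an \emph{entrant} if $s(v) \geq T/2$. Every type with a high item is an entrant.

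\begin{definition}[The Entry-Fee Auction]
Given the reported types, proceed as follows.
\begin{enumerate}
\item Give each item $j$ to a uniformly random entrant for whom $j$ is high. If there is none,
give it to a uniformly random entrant for whom $j$ is low. If there is none of these either,
keep it.
\item Let $a$ (respectively, $b$) be the probability that, under this rule, an entrant wins a
given high (respectively, low) item against $n-1$ truthful rivals. Non-entrants pay nothing. An
entrant who reports $v$ pays\footnote{She pays whether or not she wins. For ex-post individual
rationality, charge her instead the fraction $p(v)/\sum_j v_j\pi_j(v)$ of her reported value for
the items she wins. This fraction is at most $1$ by Lemma~\ref{lem:bic}, and the expected payment
of every report is unchanged.}
\[
p(v) := aT|H(v)| + \frac{bT}{2}\Big(1 + |L(v)| - |H(v)|\Big).
\]
\end{enumerate}
\end{definition}

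That is, entry costs $bT/2$, each low item costs $bT/2$, and each high item costs $aT - bT/2$.
The allocation rule is feasible and makes no reference to $a$ or $b$. These two numbers do not
depend on the rest of the entrant's report, nor (by symmetry) on the bidder or the item. Also
$a \geq b$: whenever a low report has a chance of winning item $j$, no rival is high for $j$, and
so a high report would win for sure.

\begin{lemma}\label{lem:bic}
The Entry-Fee Auction is BIC and IR.
\end{lemma}

\begin{proof}
Suppose that a bidder of type $v$ reports an entrant type with high set $H$ and low set $L$. Her
utility is
\begin{align*}
&\sum_{j \in H}\Big(av_j - aT + \frac{bT}{2}\Big)
+ \sum_{j \in L}\Big(bv_j - \frac{bT}{2}\Big) - \frac{bT}{2} \\
&\qquad = b\sum_{j \in H \cup L}\Big(v_j - \frac{T}{2}\Big) - \frac{bT}{2}
- (a-b)\sum_{j \in H}(T - v_j)
\;\leq\; b\Big(s(v) - \frac{T}{2}\Big),
\end{align*}
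with equality when $(H,L) = (H(v),L(v))$. Reporting a non-entrant type gives utility $0$. So no
report gives more than $b\,(s(v) - T/2)^+$. By the definition of an entrant, the truthful report
gives exactly this non-negative amount.
\end{proof}

\subsection{Step Three: Comparing the Revenue to Selling Separately}

The first term of $p(v)$ recovers the revenue of selling separately, and the second is our gain.

\begin{lemma}\label{lem:revenue}
The Entry-Fee Auction has expected revenue at least $\srev_n(D) + \dfrac{b\,nm^2}{8eT}$.
\end{lemma}

\begin{proof}
Let $Z(v) := 1 + |L(v)| - |H(v)|$ for entrants, and $Z(v) := 0$ otherwise. Non-entrants have no
high items, so every type pays $aT|H(v)| + (bT/2)Z(v)$.

A bidder of type $v$ wins $a|H(v)|$ of her high items in expectation. Each item goes to a bidder
for whom it is high whenever such a bidder exists. So the terms $aT|H(v)|$, summed over all
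bidders, have expectation $mT(1-q^n) = \srev_n(D)$.

It remains to bound $\EE[Z]$. If $H(v) = \varnothing$, then $Z(v) \geq 0$. Otherwise $v$ is an
entrant. Condition on its first high item being $k$, an event of probability $q^{k-1}/T$. Item
$k$ cancels the leading $1$ in $Z(v)$, leaving
\[
Z(v) = \sum_{j \neq k}\Big(\one[j \in L(v)] - \one[j \in H(v)]\Big).
\]
For $j > k$, the conditioning does not affect $v_j$, so the summand has mean $0$
by~\eqref{eq:tiers}. For $j < k$, it says only that $v_j < T$, so the summand has mean $1/(qT)$.
Therefore
\[
\EE[Z] \;\geq\; \sum_{k=2}^m \frac{q^{k-1}}{T}\cdot\frac{k-1}{qT}
\;\geq\; \binom{m}{2}\frac{q^{m-2}}{T^2}
\;\geq\; \frac{m^2}{4eT^2},
\]
using $\binom{m}{2} \geq m^2/4$ and $q^{m-2} \geq (1-1/T)^{T-1} \geq 1/e$. Multiplying by $bT/2$
and summing over the $n$ bidders gives the claim.
\end{proof}

\subsection{Step Four: Bounding $\comp_{\ERT^m}(n)$}

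Finally, we check that an item which is high for nobody attracts few entrants.

\begin{lemma}\label{lem:b}
$b \geq q^n/3$.
\end{lemma}

\begin{proof}
Fix an entrant and one of her low items $j$. Condition on $j$ being high for none of her rivals,
an event of probability $q^{n-1}$. Let $X$ be the number of rivals who are entrants and for whom
$j$ is low. Given $X$, she wins $j$ with probability $1/(1+X)$.

One low item contributes less than $T/2$ to the surplus. So a rival counted by $X$ has
$v_j \geq T/2$, and also $v_k \geq T/2$ for some $k \neq j$. By independence across items and a
union bound over $k$,
\[
\EE[X] \;\leq\; (n-1)\cdot\frac{1}{qT}\cdot\frac{2(m-1)}{T}
\;\leq\; \frac{2nm}{T^2} \;\leq\; 2,
\]
where the middle step uses $q \geq (m-1)/m$. Jensen's inequality now gives
$b = q^{n-1}\,\EE[1/(1+X)] \geq q^{n-1}/3 \geq q^n/3$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n \geq m \geq 2$ and $T = \lambda\sqrt{nm}$ with $\lambda \geq 1$. Then
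\[
\comp_{\mathcal{A}_m^R}(n) \;\geq\; \comp_{\ERT^m}(n) \;\geq\; \sscomp_{\ERT^m}(n)
\;\geq\; \frac{\sqrt{nm}}{66\lambda}.
\]
\end{theorem}

\begin{proof}
The first two inequalities hold because $D \in \mathcal{A}_m^R$ and $\vcg \leq \srev$. By
Lemmas~\ref{lem:bic}, \ref{lem:revenue}, and~\ref{lem:b},
\[
\rev_n(D) \;\geq\; \srev_n(D) + \frac{nm}{24eT}\cdot mq^n.
\]
By Lemma~\ref{lem:srev}, $\srev_{n+c}(D) \geq \rev_n(D)$ then forces
$c \geq nm/(24eT) \geq \sqrt{nm}/(66\lambda)$.
\end{proof}

Together with the bound $\comp_{\mathcal{A}_m^R}(n) \leq 9\sqrt{nm}$ of~\cite{BW19}, this gives
$\comp_{\mathcal{A}_m^R}(n) = \Theta(\sqrt{nm})$ for all $n \geq m \geq 2$.

\begin{remark}
The same proof covers all $n = \Omega(m)$. Suppose that $n,m \geq 2$ and $n \geq \delta^2 m$ for
a constant $\delta > 0$. Then $T \geq \sqrt{nm} \geq \max\{2,\delta m\}$. The assumption
$T \geq m$ entered only in two numerical estimates. These become
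$q^{m-2} \geq 4^{-m/T} \geq 4^{-1/\delta}$ in Lemma~\ref{lem:revenue} and, since $q \geq 1/2$,
$\EE[X] \leq 4$ in Lemma~\ref{lem:b}. Only the constant $66$ changes.
\end{remark}

\section{Conclusion}

The $\Omega(\sqrt{nm})$ lower bound of~\cite{DRWX24} is witnessed by a familiar kind of auction:
separate sales with an entry fee. Tying the fee to the low-tier winning probability makes the set
of entrants explicit, and the analysis then takes four short lemmas. Our argument does not
address two natural questions.

\begin{itemize}
\item How many extra bidders are needed to match the best \emph{dominant-strategy} auction? This
question is raised in~\cite{DRWX24}. Our prices are built from the interim probabilities $a$ and
$b$, and so give only Bayesian incentive compatibility.
\item What is the right constant in front of $\sqrt{nm}$? It lies between $1/66$ and $9$, and we
made no attempt to optimize the former.
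\end{itemize}

\end{document}
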